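# The GL(2) geometry of Wünschmann equations to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godliński and Nurowski determined the torsion and curvature of the GL(2)-structure on the solution space of a fifth-order Wünschmann equation. We classify these structures locally in every order $n\ge4$. There is one independent tensor in each differential order $r$, with values in $S^{r+1}\mathbb R^2\otimes S^{(n-2)r-3}\mathbb R^2$. These tensors form a complete system of formal invariants, and every sequence of values is attained by a smooth equation. Analytic germs have a convergent normal form, unique once a frame is chosen at the base point.

## 1. Introduction

### Setting

Fix $n\ge4$ and put $k=n-1$. Let $V_j$ be the space of binary forms of degree $j$ in $x=(x_0,x_1)$, with $V_j=0$ for $j<0$, and put $V=V_k$. Let $G\subset GL(V)$ be generated by linear substitutions and nonzero scalars. A *GL(2)-structure* on an $n$-manifold $M$ is given locally by a $V$-valued coframe $\theta$, up to $G$-valued functions. For each $x$, the value $\theta(x)$ is a scalar 1-form.

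An equation $y^{(n)}=F(t,y,\dots,y^{(n-1)})$ is a *Wünschmann equation* if its linearisation along every solution can be reduced to $v^{(n)}=0$ by a change $(t,v)\mapsto(z(t),\mu(t)v)$. This is equivalent to the $n-2$ Wünschmann conditions [Do]. The functions $z,\mu$ are found by solving ODEs, so they can be chosen smoothly in parameters. Thus the general solution $Y(t,u)$, $u\in M$, satisfies
$$\mu(t,u)\,d_uY(t,u)=\theta\big(1,z(t,u)\big)\tag{1}$$
for a coframe $\theta$. We call the resulting GL(2)-structure a *Wünschmann structure*.

A germ with a chosen frame at its base point is a *framed germ*. We represent it by a form $\theta=du+O(u)$ near $0\in V$. Two framed germs are *equivalent* if
$$\theta'=g\cdot\varphi^*\theta,\qquad \varphi(u)=u+O(u^2),\qquad g(u)=1+O(u)\in G.$$
They are *$r$-equivalent* if this holds modulo $O(u^{r+1})$.

### Known results

The main theorem of Godliński and Nurowski [GN] concerns $n=5$. It says that a Wünschmann structure is nearly integrable and that its characteristic connection has torsion in $V_2$. It expresses the curvature and the derivative of the torsion through the torsion and 16 further functions.

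Bryant [Br] treated $n=4$, and Dunajski and Godliński [DG] treated $n=7$. For general $n$, the following is known.

* The structure exists [DT, Do], and the canonical Cartan connection of the equation descends to $M$ [CDT].
* Wünschmann structures are exactly the involutive GL(2)-structures (Kryński [Kr]).
* Holomorphic involutive structures arise on moduli spaces of Legendrian submanifolds, and their torsion has a cohomological description (Merkulov [Me]).
* In the formal and analytic categories, the general structure depends on $2n-4$ functions of three variables. Bryant announced this, and Ferapontov and Kruglikov [FK] proved it. They represent a structure, non-uniquely, by a solution of an overdetermined nonlinear system.

These results do not give the moduli of jets or of germs. They also leave open which formal solutions come from smooth ones. We settle both questions.

### The new result

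For $r\ge1$ put
$$W_r=V_{r+1}\otimes V_{(n-2)r-3}.$$
Lemma 2 extends its $SL(2)$-action to $G$, with a scalar $c$ acting by $c^{-r}$.

Let $p=(p_0,p_1)$ be two further variables. Let $N_r$ be the span of the monomials
$$\frac{p_0^{\,r+1-b}\,p_1^{\,b}}{x_0^{\,i}\,x_1^{\,j}},\qquad 0\le b\le r+1,\quad i,j\ge1,\quad i+j=(n-2)r-1 .$$
A *normal series* is a sum $h=\sum_{r\ge1}h_r$ with $h_r\in N_r$. It is *convergent* if, for some $C$, the coefficients of every $h_r$ are bounded by $C^r$.

**Theorem.** *Let $n\ge4$.*

**A. Complete invariants.** *Every smooth Wünschmann structure carries natural tensor fields $\tau_r$ of type $W_r$, $r\ge1$, where $\tau_1$ is the intrinsic torsion. Two framed germs are $r$-equivalent if and only if their $\tau_1,\dots,\tau_r$ agree at the base point.*

*Let $T,R$ be the torsion and curvature of the canonical connection of §5. The tensors $\nabla^jT$ ($j\le r-1$) and $\nabla^jR$ ($j\le r-2$) are universal polynomials in $\tau_1,\dots,\tau_r$, and conversely.*

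**B. No relations.** *Every element of $\prod_{r\ge1}W_r$, with no growth restriction, is the value of $(\tau_r)$ at a point for some $C^\infty$ Wünschmann equation of order $n$. Every finite initial segment is attained by an analytic equation.*

**C. Convergent normal form.** *The construction $h\mapsto\theta_h$ of §4 is a bijection from convergent real normal series to equivalence classes of framed germs of real-analytic Wünschmann structures. The same holds for complex series and holomorphic germs. Formal equivalences between analytic germs converge.*

The torsion statement of [GN] is the case $n=5$, $r=1$; see §8. We claim no novelty for the first-order statements in any dimension, which are essentially in [Kr, Me]. The new results are A for general $r$, B and C. We do not compute the $\tau_r$ in terms of $F$.

The proof uses the twistor correspondence of [Br, Me]. The normal form is a contact analogue of the one for rational curves in surfaces, due to Hurtubise–Kamran [HK] and Mishustin [Mi]; see also [FL]. Lemma 6 uses a Liouville-type argument familiar from dispersionless hierarchies [TT]. The use of holomorphic discs in §7 follows an idea of LeBrun and Mason [LM].

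## 2. The Wünschmann condition on the coframe

Write $d$ for the exterior derivative on $M$ with $x$ fixed, and $D$ for the exterior derivative in all variables. Let $\Theta$ be $\theta(x)$, regarded as a form on $M\times\{x\ne0\}$. The forms $\partial_b\theta=\partial\theta(x)/\partial x_b$, $b=0,1$, are independent, and
$$D\Theta=dx_0\wedge\partial_0\theta+dx_1\wedge\partial_1\theta+d\theta(x).$$
Hence $D\Theta$ has rank at least 4. It has rank exactly 4 if and only if
$$d\theta(x)\wedge\partial_0\theta(x)\wedge\partial_1\theta(x)=0.\tag{W}$$
This condition is polynomial in $x$. If it holds on an open set of $x$, it holds for all complex $x$.

**Lemma 1** (cf. [Kr]). *A GL(2)-structure is locally a Wünschmann structure if and only if it satisfies (W). Germs of Wünschmann equations up to contact equivalence correspond to germs of such structures with a marked point $[x]\in\mathbb P^1$ over the base point.*

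*Proof.* Put $\omega=\theta(1,z)$, so that $D\omega=dz\wedge\omega_z+d\omega$. Then $\omega\wedge D\omega\neq0$, and (W) is equivalent to $\omega\wedge(D\omega)^2=0$. Under (1) we have $\omega=\mu(DY-Y_t\,Dt)$, so (W) holds.

Conversely, assume (W). Darboux's theorem gives $\omega=\mu(Dy-y_1Dt)$ near any point $(u,z)$. We have $\omega(\partial_z)=0$, and $\iota_{\partial_z}D\omega=\omega_z$ is not a multiple of $\omega$. So the curves $u=\text{const}$ map to immersed Legendrian curves in $(t,y,y_1)$-space. After a contact transformation these are the 1-jets of functions $Y(t,u)$, and (1) holds.

By (1), the $u$-derivatives of $Y$ span the functions $\mu^{-1}z^j$, $0\le j\le k$, whose Wronskian is nonzero. Hence $Y$ is the general solution of a Wünschmann equation.

Two Darboux charts at one point differ by a contact transformation. Conversely, a contact transformation only rescales $\omega$. This gives the last assertion. ∎

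## 3. The linearised problem

Give $x$ weight 1 and $p$ weight $k-1$, and put $U_a=\{x_a\ne0\}$ for $a=0,1$. Let $E_r$ be the space of functions of weight $k$ that are Laurent polynomials in $x$ and forms of degree $r+1$ in $p$. For $r\ge1$ their degree in $x$ is $1-r(k-1)<0$. Therefore
$$E_r=\{\text{regular on }U_0\}\oplus N_r\oplus\{\text{regular on }U_1\}.\tag2$$
We pull functions of $(x,p)$ back to $V\times\{x\neq0\}$ by setting $p=\nabla u(x)$.

Let $L_r$ be the space of $V$-valued 1-forms $\eta$ on $V$, with coefficients homogeneous of degree $r$, such that
$$d\eta(x)\wedge dp_0\wedge dp_1=0.$$
This is the linearisation of (W) at $\theta=du$.

Let $B_r\subset L_r$ consist of the forms $d\phi+A\cdot du$. Here $\phi:V\to V$ is homogeneous of degree $r+1$, $A:V\to\mathfrak{gl}(2)$ is homogeneous of degree $r$, and $(A\cdot du)(x)=(Ax)\cdot dp$.

**Lemma 2.** *The map $(\phi,A)\mapsto d\phi+A\cdot du$ is injective. Every $\eta\in L_r$ can be written over $U_a$ as*
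$$\eta(x)\equiv df_a\pmod{dp_0,dp_1},$$
*with $f_a$ regular, of degree $k$ in $x$ and degree $r+1$ in $u$. Then $f_0-f_1\in E_r$. Its $N_r$-component $\kappa(\eta)$ defines an isomorphism $L_r/B_r\to N_r$. As an $SL(2)$-module, $L_r/B_r\cong W_r$.*

*Proof.* Over $U_0$, the functions $p_0,p_1$ and the coefficients of $x_0^{k-j}x_1^j$, $j\ge2$, are linear coordinates on $V$. The transition matrix and its inverse are regular on $U_0$. The form $\eta(x)$ is closed on the level sets of $p$, so the Poincaré homotopy in the remaining coordinates gives $f_0$. We obtain $f_1$ in the same way.

The difference $f_0-f_1$ is constant on these level sets, so it lies in $E_r$. Each $f_a$ is unique up to an element of $E_r$ regular on $U_a$. Thus $\kappa$ is well defined. It vanishes on $B_r$, where we may take $f_0=f_1=\phi$.

If $\kappa(\eta)=0$, we can arrange $f_0=f_1=\phi$. This function is regular on both charts, hence polynomial in $x$. Then $\eta-d\phi=c\cdot dp$, where $c$ is unique, regular on both charts and of degree 1 in $x$. So $c=Ax$ and $\eta\in B_r$.

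For surjectivity, take $e\in E_r$. The pullbacks of $e$ and $e_p$ have degrees $k$ and $1$ in $x$. A Laurent monomial of nonnegative degree is regular on at least one chart. So we can write $e=f_0-f_1$ and $e_p=c_1-c_0$, with $f_a,c_a$ regular on $U_a$. The forms $df_a+c_a\cdot dp$ agree, and they define $\eta\in L_r$ with $f_0-f_1=e$.

If $d\phi+A\cdot du=0$, then $\phi$ is an element of $E_r$ regular on both charts. Hence $\phi=0$, and then $A=0$.

Finally, $\kappa(\eta)$ is the Čech class of the local primitives of $\eta$ in
$$V_{r+1}\otimes H^1\big(\mathbb P^1,\mathcal O(1-r(k-1))\big).$$
This class is independent of the cover, so it is $SL(2)$-equivariant. Serre duality identifies the second factor with $V_{r(k-1)-3}$. ∎

All of this is defined over $\mathbb R$. From now on $W_r$ denotes the $G$-module $L_r/B_r$.

## 4. The structure defined by a normal series

On $\mathbb C^4$ with coordinates $(x,p)$ put
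$$\Omega=\sum_b dx_b\wedge dp_b,\qquad \lambda=\tfrac1k\big(x\cdot dp-(k-1)\,p\cdot dx\big).$$
Then $\Omega$ is the exterior derivative of $\lambda$, and $\lambda=\frac1k\iota_{\mathcal E}\Omega$, where $\mathcal E$ generates the weighted scaling. A map is *homogeneous* if it commutes with scaling. Homogeneous symplectic maps preserve $\lambda$. For $e$ of weight $k$, put $v_e=(e_p,-e_x)$. Euler's identity gives
$$\lambda(v_e)=-e.\tag3$$

Let $\Sigma=\{|x_0|=|x_1|\ne0,\ p=0\}$. Let $\mathcal G$ be the group of germs along $\Sigma$ of homogeneous holomorphic symplectic maps $(x,p)\mapsto(X,P)$ with
$$X=x+O(p),\qquad P=p+O(p^2).$$
Its elements correspond bijectively to holomorphic germs $h=O(p^2)$ of weight $k$, through
$$\Phi_h:\qquad X=x+h_p(x,P),\qquad p=P+h_x(x,P).\tag4$$
Indeed, $(x,P)$ are coordinates near $\Sigma$, and $x\cdot P+h$ is the homogeneous primitive of the closed form $p\cdot dx+X\cdot dP$. By the Cauchy estimates, a normal series defines such a germ exactly when it is convergent.

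We identify a homogeneous function $f$ of degree $m\ge0$ in $x$ with $f(1,z)=\sum f_jz^j$. Write $[f]$ for its polynomial part, where $0\le j\le m$, and $f_>$ for the part with $j>m$. Let $\mathbb A$ be the Banach algebra with norm $\sum|f_j|\rho^{|j|}$, where $\rho>1$ is close to 1. Put
$$\Delta_0=\{x\ne0:|x_1|\le|x_0|\},\qquad \Delta_1=\{x\neq0:|x_0|\le|x_1|\}.$$

**Construction.** Let $h$ be a convergent normal series and write $\Phi_h=\mathrm{id}+K$. We seek homogeneous holomorphic maps $\psi_a=(X^a,P^a)$, defined near $\Delta_a$ and close to $x\mapsto(x,0)$, such that
$$\psi_1=\Phi_h\circ\psi_0,\qquad [X^0]=x.\tag5$$
With $q=[P^0]\in V_{k-1}^2$, this is the equation
$$\psi_0+(K\circ\psi_0)_>=(x,q)$$
in $\mathbb A^4$. Its left side is holomorphic in $\psi_0$. Its derivative at $(x,0)$ is
$$(\xi,\zeta)\mapsto\big(\xi+(h_{pp}(x,0)\zeta)_>,\ \zeta\big),$$
which is invertible. So for small $q$ there is a unique solution near $(x,0)$, holomorphic in $q$. It has $P^a=q+O(q^2)$.

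For fixed $q$, the forms $\psi_a^*\Omega$ glue to a form $Q(q)\,dx_0\wedge dx_1$ on $\mathbb C^2\setminus0$. By homogeneity $Q(q)\in V_{k-2}$. The linear part of $Q$ is $\partial_1q_0-\partial_0q_1$. The map
$$q\mapsto(x\cdot q,\ \partial_1q_0-\partial_0q_1)\tag6$$
is an isomorphism $V_{k-1}^2\to V_k\oplus V_{k-2}$. Hence the equations $Q(q)=0$ and $x\cdot q=ku$ determine $q=\nabla u+O(u^2)$ for small $u\in V$.

Now regard $\psi_a$ as functions of $(u,x)$. The forms $\psi_a^*\lambda$ glue to a form $\Theta$. It has no $dx$-components, because $Q=0$ and $\lambda=\frac1k\iota_{\mathcal E}\Omega$. Its coefficients are holomorphic of degree $k$ on $\mathbb C^2\setminus0$, hence polynomial. So $\Theta=\theta_h(x)$ for a $V$-valued form $\theta_h=du+O(u)$. Since $D\Theta=\psi_a^*\Omega$ has rank at most 4, the form $\theta_h$ satisfies (W). For $h=0$ we get $\theta_h=du$.

**Lemma 3.** *The degree-$r$ Taylor term of $\theta_h$ is a real polynomial in the coefficients of $h_1,\dots,h_r$. It is homogeneous of degree $r$ when $h_j$ is given degree $j$. If $h'_j=h_j$ for $j<r$, then*
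$$\theta_{h'}-\theta_h=\eta+O(u^{r+1}),\qquad \eta\in L_r,\qquad\kappa(\eta)=h'_r-h_r.$$

*Proof.* Say that a term of $X^a$ has order $r$ if it has degree $r$ in $u$. Say that a term of $P^a$ has order $r$ if it has degree $r+1$. The order-0 part of $\psi_a$ is $(x,\nabla u)$. For $r\geq1$, the order-$r$ parts $Z^a=(\xi^a,\zeta^a)$ satisfy
$$Z^1-Z^0=v_{h_r}(x,\nabla u)+\cdots,\qquad[\xi^0]=0,\qquad x\cdot[\zeta^0]=0,$$
$$\sum_b\big(dx_b\wedge d_x\zeta^0_b+d_x\xi^0_b\wedge d_x\partial_bu\big)=\cdots .$$
The dots are polynomial expressions in $h_1,\dots,h_{r-1}$, the terms of order less than $r$, and their derivatives.

The first equation determines $Z^0,Z^1$ up to a common polynomial. The other three determine that polynomial, by (6). All the operations are real and respect the grading. The first two assertions follow by induction, as does the fact that the $Z^a$ are Laurent polynomials in $x$.

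Put $\delta=h_r'-h_r$, and let $\dot Z^a=(\dot\xi^a,\dot\zeta^a)$ be the resulting change of $Z^a$. Then $\dot Z^1-\dot Z^0=v_\delta$. Since $\lambda$ is bilinear, $\eta$ is the first variation of $\psi_a^*\lambda$ at $(x,\nabla u)$ in the direction $\dot Z^a$. Cartan's formula gives
$$\eta(x)=df_a+\dot\xi^a\cdot dp,\qquad f_a=\lambda(\dot Z^a).\tag7$$
By (3), $f_0-f_1=\delta$. ∎

In particular, $\theta_h$ is defined as a formal solution of (W) for every normal series, convergent or not.

## 5. Formal classification and proof of A

**Proposition 4.** *Over $\mathbb R$ or $\mathbb C$, every formal framed solution $\theta$ of (W) is formally equivalent to $\theta_h$ for a unique normal series $h$, by a unique equivalence. The term $h_r$ is a polynomial in the $r$-jet of $\theta$. Two solutions are $r$-equivalent if and only if their $h_1,\dots,h_r$ agree.*

*Proof.* Suppose $\theta$ has been transformed so that
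$$\theta=\theta_{h_1+\dots+h_{r-1}}+\eta+O(u^{r+1}),$$
with $\eta$ of degree $r$. Both $\theta$ and $\theta_{h_1+\dots+h_{r-1}}$ satisfy (W). Comparing the terms of degree $r-1$ in (W) gives $\eta\in L_r$.

Put $h_r=\kappa(\eta)$. By Lemmas 2 and 3, the degree-$r$ term of $\theta-\theta_{h_1+\dots+h_r}$ has the form $d\phi+A\cdot du$. The equivalence $\varphi=u-\phi$, $g=e^{-A}$ removes it and leaves the lower terms unchanged. Induction gives $h$. Each step is polynomial in the $r$-jet.

Now suppose $\theta_{h'}=g\cdot\varphi^*\theta_h+O(u^{r+1})$. Assume, for some $s\le r$, that
$$h'_j=h_j\ \ (j<s),\qquad \varphi=u+O(u^{s+1}),\qquad g=1+O(u^s).$$
This holds for $s=1$. Let $\phi$ and $A$ be the terms of $\varphi$ and $g$ of degrees $s+1$ and $s$. The degree-$s$ term of $\theta_{h'}-\theta_h$ is $d\phi+A\cdot du$. Applying $\kappa$ gives $h_s'=h_s$. That term therefore vanishes, and Lemma 2 gives $\phi=0$ and $A=0$. Induction on $s$ proves the remaining assertions. ∎

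The proof also shows the following. If two solutions agree below degree $r$ and differ by $\eta$ in degree $r$, then their terms $h_r$ differ by $\kappa(\eta)$.

**The tensors $\tau_r$.** The group $G$ changes the frame by $\theta\mapsto\gamma\cdot(\gamma^{-1})^*\theta$. By Lemma 3 and Proposition 4, this induces an algebraic action on the ring $\mathcal P$ of polynomials in the coefficients of $h$.

A scalar $c$ multiplies $h_r$ by $c^{-r}$. Scalars are central, so $G$ preserves the grading $\mathcal P=\bigoplus\mathcal P_r$, whose pieces are finite-dimensional. It also preserves the subspace $\mathcal P_r'\subset\mathcal P_r$ spanned by products of elements of lower degree.

On the locus $h_1=\dots=h_{r-1}=0$ we have $\theta_h=du+\eta+O(u^{r+1})$ with $h_r=\kappa(\eta)$. Restriction to this locus identifies $\mathcal P_r/\mathcal P'_r$ with the $G$-module $W_r^*$.

Since $G$ is reductive, $\mathcal P_r'$ has an invariant complement, which we fix. This gives equivariant $W_r$-valued polynomials
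$$\tau_r=h_r+(\text{a polynomial in }h_1,\dots,h_{r-1}),\tag8$$
where $N_r$ is identified with $W_r$ by $\kappa$. Evaluating $\tau_r$ at every point and frame defines a tensor field. The triangular substitution (8) has a polynomial inverse. Proposition 4 therefore gives the criterion for $r$-equivalence.

**The connection.** For $r=1$, the map $\eta\mapsto d\eta$ embeds $W_1$ in the cokernel of the Spencer map
$$V^*\otimes\mathfrak{gl}(2)\to\Lambda^2V^*\otimes V,\qquad A\mapsto d(A\cdot du).$$
So $\tau_1$ is the intrinsic torsion, and (W) says exactly that the intrinsic torsion lies in $W_1$.

The Spencer map is injective by Lemma 2. Fix an invariant complement to its image. The *canonical connection* $\nabla$ is the unique $G$-connection with torsion in this complement.

At the origin, $\nabla^jT$ for $j\le r-1$ and $\nabla^jR$ for $j\le r-2$ are polynomials in the $r$-jet of $\theta$, invariant under equivalence. Evaluating them on $\theta_h$ shows that they are polynomials in $\tau_1,\dots,\tau_r$.

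Conversely, take exponential coordinates and a radially parallel frame. Let $\Gamma$ be the connection form and $\mathsf e$ the radial vector field. The structure equations give
$$\mathcal L_{\mathsf e}\theta=du+\Gamma u+\iota_{\mathsf e}T,\qquad\mathcal L_{\mathsf e}\Gamma=\iota_{\mathsf e}R.$$
In this frame, the Taylor coefficients of the components of $T$ and $R$ are their symmetrised covariant derivatives. So these equations express the $r$-jet of $\theta$, and hence $\tau_r$, polynomially in the listed tensors. This proves A. ∎

## 6. Convergence and proof of C

**Lemma 5.** *Let $\theta$ be a holomorphic framed solution of (W). There are homogeneous holomorphic maps $\psi_a$, defined near $\{0\}\times\Delta_a$, and an element $\Phi\in\mathcal G$, such that*
$$\psi_a(0,x)=(x,0),\qquad\psi_a^*\lambda=\Theta,\qquad\psi_1=\Phi\circ\psi_0 .$$

*Proof.* Put $S=\mathrm{span}(x_0^k,x_0^{k-1}x_1)\times U_0$. The map $\pi(u,x)=(x,\nabla u(x))$ identifies $S$ with $U_0\times\mathbb C^2$, and $\pi^*\lambda=du(x)$.

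On $S$, the form $\beta=\Theta-\pi^*\lambda$ vanishes at all points with $u=0$. At these points $D\beta$ involves only the differentials $du$. Hence all the forms $\Omega_s=\pi^*\Omega+sD\beta$ are nondegenerate there.

Moser's vector field, defined by $\iota_{v_s}\Omega_s=-\beta$, is invariant under scaling and vanishes on $u=0$. Since $\Delta_0$ is compact modulo scaling, its flow exists up to $s=1$ near $\{0\}\times\Delta_0$. Composing $\pi$ with the inverse of the time-one map gives a homogeneous symplectic map $(S,D\Theta)\to(\mathbb C^4,\Omega)$, defined near that set. It sends $(0,x)$ to $(x,0)$.

By (W), the closed form $D\Theta$ has constant rank 4. Its kernel is a scaling-invariant foliation transverse to $S$. Extend the map to be constant along the leaves. The local extensions are unique, so they patch to a map $\psi_0$ with $\psi_0^*\Omega=D\Theta$. Contracting with the scaling field gives $\psi_0^*\lambda=\Theta$. Construct $\psi_1$ in the same way.

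Both maps are submersions defining the same foliation. Hence $\psi_1=\Phi\circ\psi_0$, where $\Phi=\psi_1\circ(\psi_0|_S)^{-1}$ is a germ along $\Sigma$. It is homogeneous and symplectic, and it fixes $\{p=0\}$ pointwise. The last two properties force $P=p+O(p^2)$. So $\Phi\in\mathcal G$. ∎

Homogeneous functions near $\Sigma$ have expansions in the monomials $x_0^ix_1^jp_0^lp_1^m$, with $i,j\in\mathbb Z$. Let $\mathcal R_a$ be spanned by the functions in which all exponents of $x_{1-a}$ are nonnegative. These functions extend holomorphically near $\Delta_a\times\{0\}$. Let $\mathcal R_a'$ be spanned by those in which all exponents of $x_{1-a}$ are negative.

Each of these four spaces is closed under products and partial derivatives. For $w=(O(p),O(p^2))$, the Taylor expansion of $f\circ(\mathrm{id}+w)$ has finitely many terms in each degree in $p$. Consequently, if the components of $w$ lie in one of the four spaces, substitution of $\mathrm{id}+w$ preserves that space. Solving degree by degree shows that the inverse of $\mathrm{id}+w$ has the same form.

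Thus the conditions $\Phi-\mathrm{id}\in\mathcal R_a^4$ and $\Phi-\mathrm{id}\in(\mathcal R'_a)^4$ define subgroups $\mathcal G_a$ and $\mathcal G_a'$ of $\mathcal G$.

**Lemma 6.** *Every $\Phi\in\mathcal G$ factors as $\Lambda_1\circ\Phi_h\circ\Lambda_0$, with $\Lambda_a\in\mathcal G_a$ and $h$ a convergent normal series.*

*Proof.* We first show that $\mathcal G=\mathcal G_0'\mathcal G_0$. Write $\Phi=\mathrm{id}+K$, and let $\Pi$ be the projection of $\mathbb A$ onto nonnegative powers of $z$. Treating $p$ as a parameter, consider
$$w+\Pi\,K\big((1,z,p)+w\big)=0,\qquad w\in\mathbb A^4 .$$
At $p=0$ this has the solution $w=0$. The derivative in $w$ there is unipotent, as in §4. The implicit function theorem gives a solution holomorphic in $p$, and the equation shows that $w=(O(p),O(p^2))$.

Extend $(1,z,p)\mapsto(1,z,p)+w$ to a homogeneous map $\Psi$, and put $\Psi'=\Phi\circ\Psi$. By construction, $\Psi-\mathrm{id}$ has components in $\mathcal R_0$, and $\Psi'-\mathrm{id}$ has components in $\mathcal R_0'$. Since $\Phi$ is symplectic,
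$$\Psi^*\Omega-\Omega=\Psi'^*\Omega-\Omega .$$
The left side has coefficients in $\mathcal R_0$ and the right side has coefficients in $\mathcal R_0'$. So both sides vanish. Thus $\Psi\in\mathcal G_0$, $\Psi'\in\mathcal G_0'$ and $\Phi=\Psi'\circ\Psi^{-1}$. Put $\Lambda_0=\Psi^{-1}$.

Exchanging $x_0$ and $x_1$ and taking inverses gives $\mathcal G=\mathcal G_1\mathcal G_1'$. Write $\Psi'=\Lambda_1\circ\Phi_h$ with $\Lambda_1\in\mathcal G_1$ and $\Phi_h\in\mathcal G_1'$.

Because $k\ge3$, every monomial of $\Lambda_1-\mathrm{id}$ has negative total degree in $x$. Its exponent of $x_0$ is nonnegative, so its exponent of $x_1$ is negative. Hence $\Lambda_1\in\mathcal G_0'$, and so $\Phi_h=\Lambda_1^{-1}\circ\Psi'$ lies in $\mathcal G_0'\cap\mathcal G_1'$.

It follows that $h_p=X-x$, expressed in the variables $(x,P)$, has components in $\mathcal R_0'\cap\mathcal R_1'$. So $h$ is a normal series. It is holomorphic near $\Sigma$, hence convergent. ∎

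**Proof of C.** Let $\theta$ be holomorphic, and apply Lemmas 5 and 6. Replace $\psi_0$ by $\Lambda_0\circ\psi_0$, and $\psi_1$ by $\Lambda_1^{-1}\circ\psi_1$. The conclusions of Lemma 5 now hold with $\Phi=\Phi_h$, where $h$ is normal and convergent.

At $u=0$ we have $[X^0(0,gx)]=gx$. The implicit function theorem therefore gives a holomorphic $g(u)\in GL(2,\mathbb C)$ with $g(0)=1$ and $[X^0(u,g(u)x)]=x$.

For small $u$, the maps $x\mapsto\psi_a(u,g(u)x)$ solve (5). They have $Q=0$, because $\Theta$ has no $dx$-components. By uniqueness, they are the solution of §4 with parameter $\varphi(u)$, for a holomorphic map $\varphi$ with $\varphi(0)=0$. Pulling back $\lambda$ gives
$$\theta\big(g(u)x\big)=(\varphi^*\theta_h)(x).$$
Evaluating at $u=0$ gives $d\varphi_0=\mathrm{id}$. So $\theta$ is holomorphically equivalent to $\theta_h$.

By Proposition 4, both $h$ and the equivalence coincide with the unique formal ones. They are therefore real when $\theta$ is real. The same uniqueness gives the injectivity of $h\mapsto\theta_h$ and the convergence of formal equivalences. ∎

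## 7. Smooth realisation and proof of B

By (8), it suffices to realise a prescribed real normal series. A finite initial segment is realised by the analytic germ $\theta_{h_1+\dots+h_r}$. For an arbitrary series we replace (5) by a boundary value problem.

**The boundary condition.** Let $H=O(p^2)$ be a smooth real function on $(\mathbb R^2\setminus0)\times\mathbb R^2$, of weight $k$ under scaling by $\mathbb R^*$. Define a map into $\mathbb C^4$ by $j_H=\mathrm{id}+iv_H$. The imaginary part of $j_H^*\Omega$ is $\mathcal L_{v_H}\Omega=0$. So $j_H^*\Omega$ is real, and by homogeneity so is $j_H^*\lambda$.

Put $w_0=x_0-ix_1$ and $w_1=x_0+ix_1$. Restrict homogeneous functions of degree $m\ge0$ to the circle $x=(\cos\alpha,\sin\alpha)$. The Fourier mode $e^{il\alpha}$, with $l\equiv m \pmod 2$, corresponds to
$$w_0^{(m-l)/2}\,w_1^{(m+l)/2}.$$
The modes $l\ge-m$ extend holomorphically to $|w_1|<|w_0|$. The modes $|l|\le m$ are the polynomials.

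Let $J$ multiply the $l$-th mode by $-i\,\mathrm{sgn}\,l$ if $|l|>m$, and by 0 otherwise. This operator is real, commutes with rotations, and is bounded on the Sobolev algebra $W^{1,2}(S^1)$. If $f+J\tilde f$ is a polynomial, then $f+i\tilde f$ has no modes $l<-m$.

**The discs.** For a real homogeneous map $\sigma$, consider
$$\sigma+J(v_H\circ\sigma)=(\gamma x,q),\qquad\gamma\in GL(2,\mathbb R),\quad q\in V_{k-1}^2.\tag9$$
Composition with a smooth function is a smooth operation on $W^{1,2}(S^1)$. The derivative of the left side at $(x,0)$ is again unipotent. So for $(\gamma,q)$ near $(1,0)$, equation (9) has a unique solution near $(x,0)$, depending smoothly on $(\gamma,q)$.

Let $o_s$ be the rotation by a small angle $s$. Uniqueness gives
$$\sigma_{\gamma,q}(\alpha+s)=\sigma_{\gamma o_s,\;q\circ o_s}(\alpha).$$
The right side is smooth in $(s,\gamma,q)$. Hence $\sigma$ is jointly smooth in $\alpha$ and the parameters. From now on take $\gamma=1$.

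By (9), $\psi=j_H\circ\sigma$ extends holomorphically to $|w_1|<|w_0|$, smoothly up to the boundary and in $q$. The coefficients of $\psi^*\lambda$ with respect to $dx$ and $dq$ are homogeneous and holomorphic there, and they are real for real $x$. A real function with no modes $l<-m$ has no modes $l>m$. So these coefficients are real polynomials in $x$.

The construction of §4 now applies. For fixed $q$ we have $\psi^*\Omega=Q(q)\,dx_0\wedge dx_1$, where $Q(q)\in V_{k-2}$ is real and has the same linear part as before. Solve $Q(q)=0$ and $x\cdot q=ku$. Then $\psi^*\lambda=\theta^H(x)$ for a smooth real framed germ $\theta^H$. The form $D\Theta=\sigma^*(j_H^*\Omega)$ has rank at most 4, so $\theta^H$ satisfies (W). By Lemma 1 it comes from a smooth Wünschmann equation.

**Prescribing the Taylor series.** Let $H_r$ be the Taylor term of $H$ of degree $r+1$ in $p$. Expanding (9) by orders, as in Lemma 3, shows that the $r$-jet of $\theta^H$ depends only on $H_1,\dots,H_r$.

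Define $E_r^w$ like $E_r$, using Laurent polynomials in $w_0,w_1$. Add to $H_r$ an element $\delta\in E_r^w$ that is real for real $(x,p)$. The order-$r$ term of $\psi$ changes by some $\dot Z=(\dot\xi,\dot\zeta)$, linear in $\delta$. For real $x$ it satisfies
$$\operatorname{Im}\dot Z=v_\delta(x,\nabla u),\qquad\operatorname{Re}\dot Z=-J(\operatorname{Im}\dot Z)+\text{a polynomial}.$$
So $\dot Z$ is a Laurent polynomial in $w$, regular on $\{w_0\ne0\}$.

As in (7), the degree-$r$ term of $\theta^H$ changes by
$$\eta=df+\dot\xi\cdot dp,\qquad f=\lambda(\dot Z).$$
Since $\eta$ is real, we also have $\eta\equiv d\bar f$ modulo $dp_0,dp_1$. Here $\bar f$ is the Laurent polynomial conjugate to $f$ on real $x$, and it is regular on $\{w_1\neq0\}$. By (3), $f-\bar f=-2i\delta$.

Apply Lemma 2 over $\mathbb C$ with the cover $\{w_0\ne0\}$, $\{w_1\ne0\}$. It shows that the class of $\eta$ in $W_r\otimes\mathbb C$ is represented by $-2i\delta$. The real elements $\delta$ span $E_r^w$ over $\mathbb C$. So the image of the real linear map sending $\delta$ to the class of $\eta$ in $W_r$ spans $W_r\otimes\mathbb C$. This map is therefore onto $W_r$.

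By the remark after Proposition 4, we can now choose $H_1,H_2,\dots$ successively to obtain any prescribed $h_1,h_2,\dots$. Borel's lemma on $S^1\times\mathbb R^2$ gives a smooth function with these Taylor terms. Symmetrise it under scaling by $-1$ and extend it homogeneously. The resulting $H$ proves B. ∎

## 8. Consequences

**Order five.** For $n=5$, the cokernel of the Spencer map is $V_2\oplus V_6\oplus V_8\oplus V_{10}$. By the linear algebra of [GN, §3], the totally skew tensors $\Lambda^3V=V_2\oplus V_6$ inject into it. Choose the complement in §5 to contain them. Then $W_1=V_2$ says that the canonical connection has totally skew torsion of pure three-dimensional type. So the structure is nearly integrable, as asserted in [GN].

The next tensor lies in
$$W_2=V_3\otimes V_3=V_0\oplus V_2\oplus V_4\oplus V_6 .$$
This matches the sixteen functions $R,a_i,c_i,b_i$ of [GN]. Part B shows that no fewer would suffice. Part A continues their structure equations to all orders, with exactly $(r+2)(3r-2)$ new functions in order $r$.

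**Corollary 7.** *Contact equivalence classes of germs of analytic Wünschmann equations of order $n\ge4$ correspond bijectively to convergent normal series, modulo the three-dimensional subgroup of $G$ fixing a point of $\mathbb P^1$.*

*Proof.* Combine C with Lemma 1. ∎

**Corollary 8.** *The $r$-equivalence classes of framed Wünschmann germs form the $G$-module $W_1\oplus\dots\oplus W_r$, of dimension*
$$d(n,r)=\tfrac16(n-2)\,r(r+1)(2r+7)-r(r+5).$$
*For $r\ge2$, there are exactly $d(n,r)-4$ functionally independent scalar differential invariants of order at most $r$ near a generic jet.*

*Proof.* Use A and B, and sum $\dim W_j=(j+2)\big((n-2)j-2\big)$. The module $W_2$ contains $V_{2n-4}$. A generic element of this summand has at least four distinct roots, and scalars act on it nontrivially. So its stabiliser in $G$ is finite. ∎

For $n=4$ this gives $W_1=0$ and $W_2=V_2\oplus V_4$, in agreement with [Br]. The growth $\dim W_r\sim(2n-4)\,r^2/2$ agrees with the count in [FK].

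**Corollary 9.** *The isotropy group of an analytic Wünschmann germ is the common stabiliser in $G$ of the values of the $\tau_r$ at the base point. If it contains the image of $SL(2)$ and $n\notin\{4,5,7\}$, the germ is flat.*

*Proof.* The first statement follows from A, C and the uniqueness of equivalences. The module $W_r$ has a nonzero $SL(2)$-invariant only if $r+1=(n-2)r-3$, that is, $(n-3)r=4$. For $n\notin\{4,5,7\}$ all the $\tau_r$ therefore vanish at the base point. Then $h=0$, and C applies. ∎
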